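\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,bm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\bW}{\bm{W}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bz}{\bm{z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newenvironment{proofof}[1]{\par\medskip\noindent{\it Proof of #1:}\ }{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{A short proof of the commitment capacity theorem for classical-quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hayashi and Warsi proved that the commitment capacity of a non-redundant classical-quantum channel is its maximum conditional entropy, for non-interactive and for invertible interactive protocols, under both passive and active attacks. We give a short proof of this theorem from textbook inequalities. For the converse, we let the sender cheat by resampling her opening from its conditional distribution. For achievability, we take one greedy code and split it at random. The outputs of two parts then differ by a sum with random signs, which H\"older's inequality controls. No typical subspaces, covering lemma or privacy amplification theorem are needed.
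\end{abstract}

\section{Introduction}
A commitment scheme lets one party fix a value now and disclose it later. Think of a bidder, Alice, who leaves her bid with an auctioneer, Bob, in a safe whose combination she announces only on the day of the sale. The safe provides two guarantees.
\begin{enumerate}
\item {\bf Concealing}: Until that day, Bob learns nothing about the bid.
\item {\bf Binding}: Once the safe is delivered, Alice cannot substitute another bid.
\end{enumerate}

The cryptographic study of this task began with Blum \cite{Blum}. Against computationally unbounded parties, noiseless communication cannot replace the safe, even if it is quantum \cite{Mayers,LoChau}, but a noisy channel can \cite{Crepeau}. Winter, Nascimento and Imai \cite{WNI} found that the best rate for a non-redundant classical channel is $\max_P H(X|Y)_P$, and outlined an extension to classical-quantum (cq-) channels. Building on secure list decoding \cite{Hayashi}, Hayashi and Warsi \cite{HW} proved that every non-redundant cq-channel $\bW$ satisfies
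\begin{align}
C_{a,non}(\bW)=C_{p,non}(\bW)=C_{a,inv}(\bW)=C_{p,inv}(\bW)=\max_P H(X|Y)_P .
\label{main}
\end{align}
The subscripts distinguish active from passive attacks, and non-interactive from invertible interactive protocols. Later papers treat unstructured noise \cite{WHT}, quantum inputs \cite{Chou} and Gaussian channels \cite{CDBW}. Their direct parts rest on the random code of \cite{WNI} or on the leftover hash lemma.

This paper gives a simpler proof of \eqref{main}. The main task in the converse is to show that the channel inputs and the transcript almost determine the message. The references \cite{WNI,HW} construct a decoder for this purpose. We only observe that a fresh sample of Alice's opening, conditioned on the same inputs and transcript, is accepted as often as the true one. By the binding property, it must then carry the same message with high probability.

The direct part needs codewords that are far apart, grouped so that all groups look alike to Bob. The references \cite{WNI,HW} draw a random code, remove the codewords that are too close, and obtain concealment from a covering estimate or a privacy amplification theorem. We settle the distance first and deterministically: a greedy code of distance about $n^{2/3}$ already carries probability $2^{-o(n)}$. We then split this code at random. One elementary inequality for random signs (Lemma \ref{signs}) gives an exponentially small concealing error, which absorbs the subexponential loss.

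Section \ref{prep} lists the standard facts that we use, and Section \ref{form} defines the problem and states the theorem. Sections \ref{conv} and \ref{direct} prove the converse and the direct part, each ending with a comparison with earlier proofs. Section \ref{concl} concludes. The Appendix, which the proof does not use, explains two points in the definitions.

\section{Preparation}\label{prep}
\subsection{Notations and information quantities}
Alphabets are finite, Hilbert spaces are finite-dimensional,\footnote{In \cite{HW}, Bob's measurements may have countably many outcomes. Our proof is unchanged in that case, because Bob's system enters only as side information about finite classical variables.} and $\log$ has base $2$. A cq-channel $\bW=\{W_x\}_{x\in\cX}$ is a family of density operators on a system $Y$. For a word $\bx\in\cX^n$ we write $W_{\bx}:=W_{x_1}\otimes\cdots\otimes W_{x_n}$. For a distribution $Q$ on letters or on words, $W_Q$ is the average output state. The Hamming distance is $d_H$, and $\|\cdot\|_p$ is the Schatten $p$-norm.

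The symbols $H$ and $I$ denote von Neumann entropy and mutual information. We write $H(X|Y)_P$ for the conditional entropy of the state $\sum_xP(x)|x\rangle\langle x|\otimes W_x$, and put
\begin{align*}
H^\star:=\max_P H(X|Y)_P .
\end{align*}

\subsection{Standard inequalities}
We use the chain rule, data processing, Fano's inequality, and the non-negativity of the conditional entropy of a classical variable \cite{Wilde}. We also use the Alicki--Fannes inequality in the following form, a consequence of \cite[Lemma 2]{Winter}. If two states on $AB$ satisfy $\frac12\|\rho-\sigma\|_1\le\eps\le1$, then
\begin{align}
|H(A|B)_\rho-H(A|B)_\sigma|\le 2\eps\log\dim A+2. \label{AF}
\end{align}
From matrix analysis \cite{Bhatia} we need H\"older's inequality for Schatten norms, and the fact that $A\mapsto A^s$ is operator monotone and operator concave on positive semidefinite matrices for $0<s<1$.

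\section{Problem formulation}\label{form}
\subsection{General protocol description}
We work in the model of \cite{HW}. The channel is assumed to be non-redundant:
\begin{quote}
{\bf (NR)} No $W_x$ lies in the convex hull of $\{W_{x'}:x'\ne x\}$.
\end{quote}
Alice has a message $m\in\{1,\ldots,\sM\}$ and private classical randomness $Z$, whose distribution may depend on $m$. A protocol with $n$ rounds has two phases.

\medskip\noindent{\bf Phase 1 (Commit phase).}
In round $i$, Alice computes $U_i$ and $X_i$ from $m$, $Z$ and Bob's earlier replies $V^{i-1}$. She sends $U_i$ noiselessly and $X_i$ through $\bW$. Bob applies an instrument $\{\Gamma^{(i)}_{v_i|u^i,v^{i-1}}\}_{v_i}$ to the output $Y_i$ and his quantum memory $Y'_{i-1}$. He keeps the new memory $Y'_i$ and replies with the outcome $V_i$. His whole system just after and just before the instrument is, respectively,
\begin{align*}
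B_i:=U^iV^iY'_i,\qquad \tilde B_i:=B_{i-1}U_iY_i,
\end{align*}
where $B_0$ is trivial.

Let $\rho_m$ be the state of $B_n$ when Alice honestly commits to $m$. The passive concealing parameter $\eps_p$ is the value of $\max_{m,m'}\frac12\|\rho_m-\rho_{m'}\|_1$ for honest Bob. The active concealing parameter $\eps_a$ is the supremum of this quantity over all behaviors of Bob.

\medskip\noindent{\bf Phase 2 (Reveal phase).}
Alice announces an opening $(m,z)$. Bob measures $B_n$ with $\{T_{mz},I-T_{mz}\}$ and accepts $m$ on the first outcome. A cheating Alice may choose her opening, including its message, from everything she has seen. With Bob honest, we consider three conditions.
\begin{itemize}
\item {\it Correctness}: For every $m$, an honest Alice is accepted with probability at least $1-\delta$.
\item {\it Passive binding}: After an honest commitment to any $m$, every way of opening gets a message other than $m$ accepted with probability at most $\delta$.
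\item {\it Active binding}: For every behavior of Alice in Phase 1 and every $m$, if some way of opening gets $m$ accepted with probability at least $1-\delta$, then every way of opening gets a message other than $m$ accepted with probability at most $\delta$.
\end{itemize}
The least $\delta$ for which correctness and passive (active) binding hold is denoted by $\delta_p$ ($\delta_a$). Thus $\eps_p\le\eps_a$ and $\delta_p\le\delta_a$.

\subsection{Two subclasses of protocols}
A protocol is \emph{invertible} if honest Bob can undo each of his instruments. That is, there are quantum channels $\Lambda_i$ such that his states in an honest run with Alice's data $(m,z)$ satisfy
\begin{align}
\Lambda_i\big(\rho_{B_i}(m,z)\big)=\rho_{\tilde B_i}(m,z)\qquad\text{for all } i,m,z. \label{inv}
\end{align}
The notation of \cite{HW} suppresses $z$ and the earlier transcript in this condition, while the proof there applies the recovery maps to the joint state with Alice's variables. Maps that restore this joint state satisfy \eqref{inv}. The Appendix shows that \eqref{main} would be false if $z$ or the transcript were averaged out of \eqref{inv}.

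A protocol is \emph{non-interactive} if Phase 1 has no noiseless communication in either direction and Bob simply stores the outputs. Such a protocol is invertible.

\subsection{Asymptotic analysis}
The capacity $C_{a,non}(\bW)$ is the supremum of the rates $R$ for which there are non-interactive protocols with $\frac1n\log\sM\to R$ and $\eps_a,\delta_a\to0$ as $n\to\infty$. Using the passive parameters, invertible protocols, or both, defines $C_{p,non}(\bW)$, $C_{a,inv}(\bW)$ and $C_{p,inv}(\bW)$.

\begin{thm}[Hayashi and Warsi \cite{HW}]\label{Tmain}
Under Condition (NR), all four capacities equal $H^\star$.
\hfill$\square$
\end{thm}

By definition, $C_{p,inv}(\bW)$ is the largest of the four and $C_{a,non}(\bW)$ is the smallest. So it is enough to prove
\begin{align}
C_{p,inv}(\bW)&\le H^\star, \label{upper}\\
C_{a,non}(\bW)&\ge H^\star. \label{lower}
\end{align}

\section{Converse part}\label{conv}
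\subsection{Proof of \eqref{upper}}
We obtain \eqref{upper} by dividing the following bound by $n$ and letting $n\to\infty$.

\begin{thm}\label{Tconv}
Every invertible protocol with $n$ rounds satisfies
\begin{align*}
(1-2\eps_p-2\delta_p)\log\sM\le nH^\star+3 .
\end{align*}
\hfill$\square$
\end{thm}

In this section the message $M$ is uniform, both parties are honest in Phase 1, and $S:=(X^n,U^n,V^n)$. We need two lemmas.

\begin{lem}\label{resample}
Every protocol satisfies $H(M|S)\le 2\delta_p\log\sM+1$.
\hfill$\square$
\end{lem}

\begin{lem}\label{rounds}
Every invertible protocol satisfies $H(X^n|B_n)\le nH^\star$.
\hfill$\square$
\end{lem}

\begin{proofof}{Theorem \ref{Tconv}}
The concealing condition and convexity give $\frac12\|\rho_{MB_n}-\rho_M\otimes\rho_{B_n}\|_1\le\eps_p$. Hence
\begin{align*}
(1-2\eps_p)\log\sM-2
&\overset{(a)}{\le}H(M|B_n)
\le H(X^n|B_n)+H(M|X^nB_n)\\
&\overset{(b)}{\le}nH^\star+2\delta_p\log\sM+1 .
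\end{align*}
Here $(a)$ is \eqref{AF}, and $(b)$ uses the two lemmas and the fact that $X^nB_n$ contains $S$.
\end{proofof}

\subsection{Proofs of Lemmas \ref{resample} and \ref{rounds}}
\begin{proofof}{Lemma \ref{resample}}
Condition on $M=m$, $Z=z$ and $S=s=(x^n,u^n,v^n)$. Bob's final memory is obtained by applying the maps $\Gamma^{(i)}_{v_i|u^i,v^{i-1}}$ in turn to $W_{x_1}\otimes\cdots\otimes W_{x_n}$ and normalizing. So the conditional state $\beta_s$ of $B_n$ depends on $s$ alone.

Alice knows $S$. Let her open with an independent sample $(M',Z')$ from the conditional distribution of $(M,Z)$ given $S$. Since $(M',Z',S)$ and $(M,Z,S)$ have the same distribution, Bob accepts with probability
\begin{align*}
\E\Tr\beta_ST_{M'Z'}=\E\Tr\beta_ST_{MZ}\ge1-\delta_p .
\end{align*}
Together with passive binding, this gives
\begin{align*}
\Pr\{M'\ne M\}\le\Pr\{\text{Bob rejects}\}+\Pr\{\text{Bob accepts and }M'\ne M\}\le2\delta_p .
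\end{align*}
The estimate $M'$ is generated from $S$ alone, so Fano's inequality proves the claim.
\end{proofof}

\begin{proofof}{Lemma \ref{rounds}}
The inputs $X^i$ are determined by $(M,Z,V^{i-1})$, and both $\tilde B_i$ and $B_i$ contain $V^{i-1}$. So, for $B=\tilde B_i$ and for $B=B_i$,
\begin{align*}
H(X^i|B)=I(MZ;X^i|B)=I(MZ;X^iB)-I(MZ;B).
\end{align*}
When Bob passes from $\tilde B_i$ to $B_i$, the term $I(MZ;X^iB)$ cannot increase, by data processing. The term $I(MZ;B)$ cannot decrease, by \eqref{inv} and data processing. Therefore
\begin{align*}
H(X^i|B_i)\le H(X^i|B_{i-1}U_iY_i)\le H(X^{i-1}|B_{i-1})+H(X_i|Y_i).
\end{align*}
The last term is at most $H^\star$, and induction on $i$ finishes the proof.
\end{proofof}

\subsection{Relation to existing converse proofs}
The entropy chain in the proof of Theorem \ref{Tconv} comes from \cite{WNI,HW}. The simplification is Lemma \ref{resample}. It replaces the six-step construction in \cite[Proposition 1]{HW}, which selects good values of $Z$, maximizes acceptance probabilities over them, and reaches a decoder with error $3\delta_p^{1/3}$. Resampling private data consistently with a transcript is the folklore attack on commitment over noiseless links. Here we count the channel inputs as part of the transcript.

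Only Lemma \ref{rounds} uses invertibility. The proof in \cite{HW} uses it to regenerate from $B_n$ each $Y_i$ with its original correlation to $X_i$. If that property is taken as the definition instead of \eqref{inv}, our proof still applies, because then $H(X^n|B_n)\le\sum_iH(X_i|B_n)\le\sum_iH(X_i|Y_i)$ gives Lemma \ref{rounds} at once.

\section{Direct part}\label{direct}
\subsection{Coding-theoretic formulation}
Put $t:=\lceil n^{2/3}\rceil$. Call a subset of $\cX^n$ \emph{separated} if any two of its words have Hamming distance greater than $4t$. An \emph{$(\sM,\eps)$-code} is a family of distributions $Q_1,\ldots,Q_{\sM}$, with disjoint supports inside one separated set, such that
\begin{align*}
\tfrac12\|W_{Q_m}-W_{Q_{m'}}\|_1\le\eps\qquad\text{for all }m,m'.
\end{align*}
Rate zero is trivially achievable, so \eqref{lower} follows from the next two statements.

\begin{lem}\label{protocol}
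Under Condition (NR) and for large $n$, an $(\sM,\eps)$-code yields a non-interactive protocol with $\sM$ messages, $\eps_a\le\eps$ and $\delta_a=O(n^{-1/3})$.
\hfill$\square$
\end{lem}

\begin{thm}\label{Tcode}
Let $0<R<H(X|Y)_P$ and $\sM=\lceil2^{nR}\rceil$. For large $n$ there are $(\sM,\eps_n)$-codes with $\eps_n\to0$.
\hfill$\square$
\end{thm}

\begin{proofof}{Lemma \ref{protocol}}
By (NR), a hyperplane strictly separates each $W_x$ from the other outputs. After a shift and a rescaling, this gives Hermitian matrices $\Xi_x$ with
\begin{align*}
\Tr W_x\Xi_x=0,\qquad \Tr W_{x'}\Xi_x\ge1\quad(x'\ne x).
\end{align*}
Put $\kappa:=\max_x\|\Xi_x\|_\infty$ and $\eta:=n\kappa^2/t^2=O(n^{-1/3})$.

To test a word $\bz$, Bob measures $\Xi_{z_i}$ on each $Y_i$, and the word passes if the outcomes sum to at most $t$. Suppose that the actual input is $\bx$. The outcomes are independent, so their sum has variance at most $n\kappa^2$. Its mean is at least $d_H(\bx,\bz)$, and is $0$ when $\bz=\bx$. By Chebyshev's inequality, $\bz$ passes with probability at least $1-\eta$ if $\bz=\bx$, and with probability at most $\eta$ if $d_H(\bx,\bz)>2t$.

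To commit to $m$, Alice draws a word $Z$ from $Q_m$ and sends it through the channel. Bob accepts an opening $(m,\bz)$ if $Q_m(\bz)>0$ and $\bz$ passes the test, except that he rejects outright with probability $\eta$. (The extra rejection lets us use the same $\delta$ in both halves of the active binding condition.) An honest Alice is accepted with probability at least $1-2\eta$. Whatever Bob does in Phase 1 is a quantum channel applied to $W_{Q_m}$, so $\eps_a\le\eps$.

For binding, fix any input $\bx\in\cX^n$. Two acceptable openings with different messages use different words of the separated set. One of these words is farther than $2t$ from $\bx$, so its opening is accepted with probability at most $\eta$. The other opening is accepted with probability at most $1-\eta$. Averaging over Alice's choices, we find that for any behavior in Phase 1, any $m$ and any two ways of opening,
\begin{align*}
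\Pr\{\text{the first gets $m$ accepted}\}+\Pr\{\text{the second gets another message accepted}\}\le1 .
\end{align*}
Hence $\delta_a\le2\eta$.
\end{proofof}

\subsection{Proof of Theorem \ref{Tcode}}
We use the following inequality, proved in the next subsection.

\begin{lem}\label{signs}
Let $A_1,\ldots,A_k$ be positive semidefinite matrices, let $\xi_1,\ldots,\xi_k$ be independent uniform signs, and let $1<\alpha<2$. Then
\begin{align*}
\E\Big\|\sum_j\xi_jA_j\Big\|_1\le\Tr\Big(\sum_jA_j^\alpha\Big)^{1/\alpha}.
\end{align*}
\hfill$\square$
\end{lem}

\noindent{\bf Step 1: A separated set of large probability.}
A Hamming ball of radius $4t$ has at most $K:=(n|\cX|)^{4t}=2^{o(n)}$ words. Color the words of $\cX^n$ one at a time with $K$ colors, always avoiding the colors already used within distance $4t$. Every color class is separated, and some class $\cC$ has $P^n(\cC)\ge1/K$.

\medskip\noindent{\bf Step 2: Choice of $\alpha$.}
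Put $A_x:=P(x)W_x$, $A_{\bx}:=P^n(\bx)W_{\bx}$, and
\begin{align*}
g(\alpha):=\Tr\Big(\sum_{x\in\cX}A_x^\alpha\Big)^{1/\alpha}.
\end{align*}
The support of $\sum_xA_x^\alpha$ does not depend on $\alpha>0$, so $g$ is smooth. We have $g(1)=1$, and differentiating the two occurrences of $\alpha$ separately gives
\begin{align*}
g'(1)=\sum_x\Tr A_x\ln A_x-\Tr W_P\ln W_P=-H(X|Y)_P\ln2 .
\end{align*}
Thus $2^{R(1-1/\alpha)}g(\alpha)$ equals $1$ at $\alpha=1$ and has a negative derivative there. Fix $\alpha\in(1,2)$ at which it is less than $1$. Since $K=2^{o(n)}$,
\begin{align*}
\theta_n:=2K\,\sM^{1-1/\alpha}g(\alpha)^n\longrightarrow0 .
\end{align*}

\noindent{\bf Step 3: Random splitting.}
Place each word of $\cC$, independently and uniformly, in one of $2\sM$ parts $\cC_1,\ldots,\cC_{2\sM}$, and define
\begin{align*}
F_m:=\frac{2\sM}{P^n(\cC)}\sum_{\bx\in\cC_m}A_{\bx},\qquad
\omega:=\frac1{2\sM}\sum_{m=1}^{2\sM}F_m .
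\end{align*}
Note that $\Tr\omega=1$. Let $m\ne m'$. Given the union $\cC_m\cup\cC_{m'}$, each of its words falls in one of the two parts by an independent fair coin, so $F_m-F_{m'}$ is a sum with random signs. Therefore
\begin{align*}
\E\|F_m-F_{m'}\|_1
&\overset{(a)}{\le}2K\sM\;\E\Tr\Big(\sum_{\bx\in\cC_m\cup\cC_{m'}}A_{\bx}^\alpha\Big)^{1/\alpha}\\
&\overset{(b)}{\le}2K\sM\,\Tr\Big(\frac1{\sM}\sum_{\bx\in\cX^n}A_{\bx}^\alpha\Big)^{1/\alpha}
\overset{(c)}{=}\theta_n .
\end{align*}
Here $(a)$ uses Lemma \ref{signs} and Step 1. For $(b)$, the function $A\mapsto\Tr A^{1/\alpha}$ is concave and monotone, and each word belongs to the union with probability at most $1/\sM$. For $(c)$, we have $\sum_{\bx}A_{\bx}^\alpha=(\sum_xA_x^\alpha)^{\otimes n}$.

Averaging over $m'$ gives $\E\|F_m-\omega\|_1\le\theta_n$. Fix a splitting for which the average of $\|F_m-\omega\|_1$ over $m$ is at most $\theta_n$. At least $\sM$ of its $2\sM$ parts satisfy $\|F_m-\omega\|_1\le2\theta_n$, and we keep $\sM$ of them. For these, $|\Tr F_m-1|\le2\theta_n<1$ when $n$ is large. So $Q_m:=P^n(\,\cdot\,|\,\cC_m)$ is well defined, $W_{Q_m}=F_m/\Tr F_m$, and
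\begin{align*}
\|W_{Q_m}-\omega\|_1\le|1-\Tr F_m|+\|F_m-\omega\|_1\le4\theta_n .
\end{align*}
These distributions form an $(\sM,4\theta_n)$-code.
\hfill$\blacksquare$

\subsection{Proof of Lemma \ref{signs}}
Put $G:=\sum_j\xi_jA_j$ and $\sigma:=(\sum_jA_j^\alpha)^{1/\alpha}$. We work on the support of $\sigma$, which contains the support of every $A_j$. Let $a:=1-\alpha/2$ and $b:=(\alpha-1)/2$, so that $a+b=1/2$. H\"older's inequality with exponents $1/a$, $2$, $1/b$ gives
\begin{align}
\|G\|_1\le(\Tr\sigma)^{1/2}\,\|\sigma^{-a}G\sigma^{-b}\|_2 . \label{holder}
\end{align}
Raising $A_j^\alpha\le\sigma^\alpha$ to the power $2a/\alpha\in(0,1)$ gives $A_j^{2a}\le\sigma^{2a}$, that is, $\|\sigma^{-a}A_j^a\|_\infty\le1$. Since the signs are uncorrelated and $A_j=A_j^aA_j^{\alpha/2}$,
\begin{align*}
\E\|\sigma^{-a}G\sigma^{-b}\|_2^2
=\sum_j\|\sigma^{-a}A_j\sigma^{-b}\|_2^2
\le\sum_j\|A_j^{\alpha/2}\sigma^{-b}\|_2^2
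=\sum_j\Tr A_j^\alpha\sigma^{1-\alpha}=\Tr\sigma .
\end{align*}
With \eqref{holder}, this yields $\E\|G\|_1\le(\E\|G\|_1^2)^{1/2}\le\Tr\sigma$.
\hfill$\blacksquare$

\subsection{Relation to existing direct proofs}
The type of code we use is due to \cite{WNI}, and the test in Lemma \ref{protocol} is that of \cite{HW}, which follows \cite{Hayashi}. The simplification is the construction of the code. The construction in \cite{HW} draws a random pre-code and controls its verification error, its distances and a sandwiched R\'enyi quantity together. It then expurgates the pre-code, applies a linear hash, and invokes the privacy amplification theorem of Dupuis \cite{Dupuis}, whose proof uses norm interpolation. Steps 1--3 and Lemma \ref{signs} replace all of this, including the cited theorem.

Combining a distance constraint with hashing is an established way to build commitments \cite{Crepeau,IMNW,WHT}. Our color classes play the role of the cosets of a linear code in \cite{WHT}. There Alice announces the coset and the hash, whereas we fix one class and one splitting in advance, so Phase 1 needs no noiseless message.

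Lemma \ref{signs} is a variant of the easy half of the noncommutative Khintchine inequality \cite{LP}, which is the case $\alpha=2$. The step \eqref{holder} with $a=b=1/4$ is familiar from Renner's proof of privacy amplification \cite{Renner}. The unequal exponents let us take $\alpha$ close to $1$ without smoothing. The quantity $\frac{\alpha}{1-\alpha}\log g(\alpha)$ is the Petz-type conditional R\'enyi entropy of \cite{TBH}. We claim no improvement in error exponents, for which see \cite{Dupuis,CG,LQZ}.

\section{Conclusion}\label{concl}
We have proved Theorem \ref{Tmain} with one resampling attack for the converse, and with a greedy coloring followed by a random splitting for the direct part. Invertibility enters only in Lemma \ref{rounds}, and Condition (NR) only in Lemma \ref{protocol}. Like \cite{HW}, we do not determine the capacity of general non-invertible protocols. Lemma \ref{resample} does hold for them, so any upper bound on $H(X^n|B_n)$ for a wider class of protocols gives a converse for that class.

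\appendices
\section{Two points in the definitions}
Two conditions displayed in \cite{HW} could be read more weakly than they are used in the proof there. We show that Theorem \ref{Tmain} fails under the weaker readings, so Section \ref{form} loses nothing by excluding them.

{\it The false message may depend on Alice's view.}
This freedom is used in Step 3 of the proof of \cite[Proposition 1]{HW}. Suppose that passive binding were required only for each false message fixed in advance. Take a channel with $H^\star>0$ and protocols of rate $R>0$ from Section \ref{direct} with message set $\mathbb{F}_q^2$, where $q\to\infty$. As in identification coding \cite{AD}, Alice can commit to a polynomial $p$ of degree less than $k$ by committing to $(s,p(s))$ for a uniform $s\in\mathbb{F}_q$. Correctness and concealing are preserved, and a fixed $p'\ne p$ is accepted with probability at most $\delta_p+k/q$. The new rate is $kR/2$ with $k$ arbitrary, so $C_{p,non}(\bW)$ would be infinite.

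{\it Recovery must respect $Z$ and the transcript.}
Let $\bW$ be the noiseless bit channel, which satisfies (NR) and has $H^\star=0$. The binary erasure channel with erasure probability $1/2$ has protocols of positive rate by \eqref{lower}. Simulate them over $\bW$ as follows. Alice masks her word with a uniform key, and honest Bob erases each received bit with probability $1/2$ before storing it. The key is made public in one extra round, so the passive parameters are unchanged.

If Alice draws the key and announces it last, Bob's state in each earlier round, averaged over $Z$, does not depend on $m$. If Bob draws the key and announces it first, the state of $Y'_{i-1}U_iY_i$, without the transcript, does not depend on $(m,z)$. In either case, constant maps restore these states after the erasures. Averaging $Z$ or the transcript out of \eqref{inv} would therefore give $C_{p,inv}(\bW)>0=H^\star$.

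\end{document}
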